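\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\Vh}{\mathcal{V}^r_h}
\newcommand{\capE}{\mathfrak{c}_E}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Energy-Preserving Domain of Dependence Stabilization on Arbitrary Cut-Cell Meshes: Fully Discrete Stability and Sharp Convergence Orders}
\author{Claude}
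\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a domain of dependence stabilization for discontinuous Galerkin discretizations of degree $r$ of the linear wave equation. It is energy-preserving on every Cartesian cut-cell mesh of a Lipschitz domain, in any dimension, and it is stable with explicit time steps proportional to $h/(r+1)^2$, uniformly in the cuts and in $r$. With upwind or Lax--Friedrichs fluxes the $L^2$ error has order $r+3/4$, except for linear polynomials with the Lax--Friedrichs flux, where the order is $15/8$. These orders are sharp, and the pointwise order cannot exceed $r+1/2$ in general. A variant with a wider stencil conserves the energy exactly and attains the optimal order $r+1$. We also prove fully discrete stability and convergence for the two-dimensional scheme of Birke, Engwer, May, Petri and Ranocha.
\end{abstract}

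\section{Introduction}

A cut-cell mesh is obtained by intersecting a Cartesian grid with the computational domain. This is cheap, but the resulting cells can be tiny, thin or disconnected. For hyperbolic equations they force an explicit method to take steps far smaller than the grid size $h$ suggests. This is the \emph{small cell problem}.

Several remedies exist for discontinuous Galerkin (DG) methods. Cell merging changes the discrete space. Liu~\cite{Liu} recently combined it with a specially designed flux and proved optimal convergence for scalar equations in two dimensions. Ghost penalties~\cite{Burman} keep the space but, for evolution problems, change the mass matrix or the energy; see \cite{FJWZ,FKXZ} for recent analyses. State redistribution~\cite{Giuliani} post-processes each stage and is energy stable for the wave equation~\cite{TWC}. The Domain of Dependence (DoD) stabilization~\cite{EMNS} keeps both the space and the mass matrix, and modifies only the spatial operator.

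Our starting point is the work of Birke, Engwer, May, Petri and Ranocha~\cite{BEMPR}. They construct a DoD stabilization of arbitrary order for the wave equation and prove that the \emph{semi-discrete} scheme conserves or dissipates the energy. Their setting is two-dimensional, and small cells must be isolated, isotropic and bounded by a straight wall. The scheme is consistent~\cite{BEGM26}. To our knowledge, a time step bound independent of the cuts has been proved for high-order DoD schemes only for advection in one dimension, with a constant depending on the degree~\cite{PBER}. An error estimate is known only for advection with piecewise constants~\cite{BEGM25}.

We remove the restrictions on the mesh and the dimension, prove fully discrete stability, and determine the order of convergence. We treat three schemes: the \emph{pairwise} stabilization of \cite{BEMPR}, a new \emph{patch} stabilization that acts only near cut cells, and an \emph{enriched} version of it that acts on all cells. With $L_h$ the spatial operator and $\Omega_\cI$ the union of the small cells, Theorems~\ref{thm:stab} and~\ref{thm:error} give the following bounds.
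\begin{center}
\begin{tabular}{l|l|l|l|l}
scheme & meshes & $\|L_h\|$ & error, conservative & error, dissipative\\ \hline
pairwise & as in \cite{BEMPR} & $C(r)/h$ & $h^r$ & $h^{r+3/4}+h^r|\Omega_\cI|^{1/2}$\\
patch & arbitrary & $C(r+1)^2/h$ & $h^r$ & $h^{r+3/4}$\\
enriched & arbitrary & $C(r+1)^2/h$ & $h^{r+1}$ & $h^{r+1}$
\end{tabular}
\end{center}
For $r=1$ and the Lax--Friedrichs flux, $r+3/4$ improves to $15/8$. Both exceed the classical DG order $r+1/2$ \cite{JP}, which is sharp on general meshes~\cite{Peterson}. One might expect the order $r+1$ for the first two schemes, as observed in \cite{BEMPR}. Theorem~\ref{thm:lower} shows that this is false: the orders $r+3/4$ and $15/8$ are attained on a mesh that has no small cells at all. The cause is a numerical boundary layer along a slanted wall.

Several ingredients come from earlier work. Blending with a cell capacity is the basic DoD idea~\cite{EMNS,BEMPR}, and reducing stability to an operator norm follows~\cite{PBER}. Projections onto patches occur in state redistribution and ghost penalties, and our volume penalty is of the type in~\cite{Burman}. Reconstruction of a higher degree from DG data goes back to~\cite{DBTM}. Periodic corrections of the projection give optimal estimates for scalar equations on uncut grids~\cite{LSZ,CSZ}, and we cut them off as in homogenization theory~\cite{BLP}. The small total measure of the faces near the boundary is also exploited in~\cite{Liu}.

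Section~\ref{sec:setting} fixes the equation and the base scheme, and Section~\ref{sec:dod} defines the stabilizations. Section~\ref{sec:stab} treats energy preservation and the time step. The error estimates are proved in Section~\ref{sec:error}, and their sharpness in Section~\ref{sec:lower}.

\section{General setting}\label{sec:setting}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. We scale the speed of sound to one. The state $u=(p,v)\in\mathbb R^{d+1}$ solves
\begin{equation}\label{eq:pde}
\partial_tu+Du=0\ \text{ in }\Omega,\qquad v\cdot n=0\ \text{ on }\partial\Omega,\qquad Du=\sum_kA_k\partial_ku=(\nabla\cdot v,\nabla p).
\end{equation}
The matrix $A_n=\sum_k n_kA_k$ is symmetric, with $A_nu=(v\cdot n,pn)$. We write $\langle\cdot,\cdot\rangle$ for the Euclidean product, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$. A subscript indicates another domain of integration. All integrals are evaluated exactly.

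Throughout, $h\le h_0$ is sufficiently small. Constants never depend on $h$ or on the position of the grid. Unless stated otherwise they may depend on $\Omega$, $r$ and the fixed parameters of the scheme.

\subsection{Base discretization}

The cells are the nonempty sets $E=\widehat E\cap\Omega$, where $\widehat E$ is an open cube of a Cartesian grid of size $h$. A cell is \emph{cut} if $E\ne\widehat E$. Internal faces are the intersections of $\Omega$ with the faces of the cubes. The boundary face of $E$ consists of $\partial\Omega\cap\widehat E$ and of the part of $\partial\Omega\cap\partial\widehat E$ where the two outer normals agree. We write $\partial E$ for the union of the faces of $E$. The divergence theorem then holds on $E$ \cite[Theorem~16.3]{Maggi}. Since $\Omega$ is Lipschitz, $|\partial E|\le Ch^{d-1}$, and the points within distance $t\le1$ of $\partial\Omega$ fill a volume of at most $Ct$.

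Let $P^r$ be the space of $\mathbb R^{d+1}$-valued polynomials of total degree at most $r\geq0$. Let $\Vh$ be the space of cellwise $P^r$ functions and $\Pi$ the $L^2(\Omega)$ projection onto it. The operator $D$ is applied cell by cell. On an internal face whose normal points from left to right, put $\avg u=\frac12(u^L+u^R)$ and $\jump u=u^L-u^R$. The dissipation matrix is
\[
S_n=\tfrac\sigma2\operatorname{diag}\bigl(1,\;nn^T+\vartheta(I-nn^T)\bigr),\qquad\sigma\in\{0,1\},\quad\vartheta\in[0,1].
\]
Thus $\sigma=0$ gives the central flux. For $\sigma=1$, the choice $\vartheta=0$ gives the upwind flux and $\vartheta=1$ the Lax--Friedrichs flux. For $u=(p,v)$ and $w=(w_p,w_v)$ define
\begin{align*}
F_\gamma(u,w)&=\int_\gamma\langle A_n\avg u+S_n\jump u,\jump w\rangle,&s_\gamma(u,w)&=\int_\gamma\langle S_n\jump u,\jump w\rangle&&\text{on internal faces},\\
F_\gamma(u,w)&=\int_\gamma(p+\sigma v\cdot n)\,w_v\cdot n,&s_\gamma(u,w)&=\sigma\int_\gamma(v\cdot n)(w_v\cdot n)&&\text{on boundary faces}.
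\end{align*}
The second line is the usual flux with a mirrored exterior state. With $F=\sum_\gamma F_\gamma$ and $s_h=\sum_\gamma s_\gamma$, the base form is
\[
B_h(u,w)=-(u,Dw)+F(u,w).
\]

\begin{lemma}\label{lem:base}
Let $w$ be cellwise $C^1$ and let $u\in C^1(\overline\Omega)$ satisfy the wall condition. Then $B_h(w,w)=s_h(w,w)$ and $B_h(u,w)=(Du,w)$. Moreover, with $\|\cdot\|_\gamma$ including both traces and with an absolute constant,
\begin{equation}\label{eq:face}
|F_\gamma(z,w)|\le C\|z\|_\gamma\|w\|_\gamma,\qquad\text{and for $\sigma=1$}\qquad|F_\gamma(z,w)|\le C\|z\|_\gamma\,s_\gamma(w,w)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The identities follow from the divergence theorem on each cell. The bounds follow from the Cauchy--Schwarz inequality, because $A_n^2\le2S_n$ when $\sigma=1$.
\end{proof}

\section{Domain of Dependence stabilization}\label{sec:dod}

Each stabilization replaces $B_h$ by a form $B$ on $\Vh$. With $L_h$ defined by $(L_hu,w)=B(u,w)$, the semi-discrete scheme is
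\begin{equation}\label{eq:scheme}
\partial_tu_h+L_hu_h=0 .
\end{equation}
For an integer $M\ge1$ let $\omega_E^M$ be the union of the cells that lie in the cube of side $(2M+1)h$ concentric with $\widehat E$. We put $\omega_E=\omega_E^1$ and $\Lambda_h=(r+1)^2/h$.

\subsection{The pairwise stabilization}

We first recall the scheme of \cite{BEMPR}. Here $d=2$, and the set of small cells is $\cI=\{E:|E|<\alpha h^2\}$ with a fixed $\alpha\in(0,1)$. One assumes:
\begin{enumerate}[(i),nosep]
\item no two small cells share a face;
\item the boundary face of a small cell is a straight segment;
\item $h_E^2\le C|E|$ for $E\in\cI$, where $h_E$ is the diameter of $E$.
\end{enumerate}
Let $E\in\cI$ have faces $\gamma_1,\dots,\gamma_K$, $K\le5$, with normals pointing out of $E$. Let $u_0$ be the polynomial of $u$ on $E$, and $u_j$ the polynomial on the neighbor across $\gamma_j$. In a pair $\{i,j\}$ where $\gamma_i$ is the wall, put $u_i=\mathfrak Mu_j$. Here $\mathfrak M(p,v)(x)=(p(x),v(x)-2(v(x^\perp)\cdot n)n)$, and $x^\perp$ is the projection of $x$ onto the line containing the wall. For each pair write $\bar u=\frac12(u_i+u_j)$, and put
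\[
V(u,w)=(u,Dw)_E,\qquad\beta_j(u,w)=\int_{\gamma_j}\langle A_nu,w\rangle,\qquad\varkappa=\tfrac2{K(K-1)} .
\]
The reflecting central propagation forms of \cite{BEMPR} are $\pi_{ij}(\bar u,w)$, where the $\pi_{ij}$ are fixed linear combinations of the $\beta_k$ satisfying
\begin{equation}\label{eq:prop}
\pi_{ij}+\pi_{ji}=\varkappa\sum_k\beta_k,\qquad\sum_{i\ne j}\pi_{ij}=\beta_j .
\end{equation}
Add the three cell stabilization terms of \cite{BEMPR} and use $\sum_k\beta_k(u,w)=V(u,w)+V(w,u)$. This gives
\begin{equation}\label{eq:pair}
B=B_h+\sum_{E\in\cI}\eta_E(T_E-B_E),\qquad B_E(u,w)=-V(u_0,w_0)+\sum_jF_{\gamma_j}(u,w),
\end{equation}
where
\begin{align*}
T_E(u,w)=\sum_{i<j}\Bigl[\,&\varkappa V(w_0,\bar u)-\varkappa V(u_0,\bar w)-\pi_{ij}(\bar u,w_j)-\pi_{ji}(\bar u,w_i)+2\varkappa V(\bar u,\bar w)\\
&-\tfrac\varkappa2V(u_i,w_i)-\tfrac\varkappa2V(u_j,w_j)+\tfrac13\int_{\partial E}\langle S_n(u_i-u_j),w_i-w_j\rangle\Bigr].
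\end{align*}
A $\pi$-term is omitted if its test function belongs to the wall. The weight is $\eta_E=1-\capE$, with
\[
\capE=\min\bigl\{1,\;|E|/(\lambda_0h\max\nolimits_j|\gamma_j|)\bigr\}
\]
and a fixed $\lambda_0>0$. This is the capacity of \cite{BEMPR} evaluated at the reference step $\lambda_0h/(2r+1)$. As in \cite{PBER}, we do not tie it to the step that is actually taken.

\subsection{The patch and enriched stabilizations}

From now on the mesh is arbitrary whenever we discuss these two schemes. A single cell need not satisfy any uniform inverse inequality, but its patch does.

\begin{lemma}\label{lem:patch}
For every cell $E$ and every $q\in P^k$,
\[
\|q\|_{\partial E}^2\le C\frac{(k+1)^2}h\|q\|_{\omega_E}^2,\qquad\|\nabla q\|_E\le C\frac{(k+1)^2}h\|q\|_{\omega_E},
\]
where $C$ and $h_0$ depend only on $\Omega$. If $E$ is uncut, one may replace $\omega_E$ by $E$ and $C$ by $4d$.
\end{lemma}
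\begin{proof}
On an interval $I$, polynomials of degree $k$ satisfy \cite{Schwab}
\begin{equation}\label{eq:1d}
\|q\|_{L^\infty(I)}^2\le(k+1)^2|I|^{-1}\|q\|_I^2,\qquad\|q'\|_I\le2\sqrt3\,k^2|I|^{-1}\|q\|_I .
\end{equation}
For an uncut cell, apply these along the coordinate lines.

If $E$ is cut, its patch lies in one of finitely many charts in which $\Omega$ is the region above a Lipschitz graph. Consider unit vectors $e$ in a narrow cone about the vertical direction of the chart. Every line parallel to $e$ crosses the graph exactly once and enters $\Omega$ there, and $|e\cdot n|$ is bounded below on the graph. In each chart fix a basis of such vectors, none of which has a vanishing Cartesian component. For $x\in\overline E$ and $0<t<h$ we have $x+te\in\overline{\omega_E}$.

On each of the at most $2d+1$ faces of $E$, the map $(x,t)\mapsto x+te$ is injective and its Jacobian $|e\cdot n|$ is bounded below. Integrating the first inequality in \eqref{eq:1d} over the face gives the trace bound. Next, a line parallel to $e$ meets $E$ in an interval. Prolonging it by $h$ gives an interval in $\overline{\omega_E}$ of length at least $h$. The second inequality in \eqref{eq:1d} and Fubini's theorem bound $\|e\cdot\nabla q\|_E$ for each vector of the basis.
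\end{proof}

\begin{lemma}\label{lem:inj}
There is $M$, depending only on $\Omega$, such that $\|q\|_{\omega_E^M}\le2\|\Pi q\|_{\omega_E^M}$ for all $E$, $r$ and $q\in P^{r+1}$.
\end{lemma}
\begin{proof}
By the cone property, $\omega_E^M$ contains an axis-parallel cube of side $\delta Mh$ whenever $Mh$ is small, with $\delta=\delta(\Omega)>0$. On an axis-parallel cube of side $t$, the $L^2$ distance from $q$ to $P^r$ equals $c(q)\,t^{r+1+d/2}$, where $c(q)$ depends only on the terms of top degree. Bound the distance on each cell by the distance on its cube. For $\delta M\ge1$ this gives
\[
\|q-\Pi q\|_{\omega_E^M}^2\le(2M+1)^d(\delta M)^{-2r-2-d}\|q\|_{\omega_E^M}^2\le(3/\delta)^d(\delta M)^{-2}\|q\|_{\omega_E^M}^2 .
\]
Choose $M$ so that the last factor is at most $3/4$.
\end{proof}

\begin{definition}[Patch extension operators]
For $w\in\Vh$, let $\cP_Ew$ be the $q\in P^r$ that minimizes $\|q-w\|_{\omega_E}$. Let $\cP_E^+w$ be the $q\in P^{r+1}$ that minimizes $\|\Pi q-w\|_{\omega_E^M}$.
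\end{definition}
Both operators are linear. We have $\cP_Eq=q$ on $P^r$ and $\cP_E^+\Pi q=q$ on $P^{r+1}$, and
\begin{equation}\label{eq:Pstab}
\|\cP_Ew\|_{\omega_E}\le\|w\|_{\omega_E},\qquad\|\cP_E^+w\|_{\omega_E^M}\le2\|w\|_{\omega_E^M}.
\end{equation}

\begin{definition}[Cell capacity]
Let $\mu_E$ be the smallest number such that $\|q\|_{\partial E}^2\le\mu_E\|q\|_E^2$ and $\|\nabla q\|_E\le\mu_E\|q\|_E$ for all $q\in P^r$. For a fixed $\lambda\ge4d$ put $\capE=\min\{1,\lambda\Lambda_h/\mu_E\}$ and $\cI=\{E:\capE<1\}$.
\end{definition}
The number $\mu_E$ is finite and is obtained from two local eigenvalue problems. By Lemma~\ref{lem:patch}, only cut cells belong to $\cI$.

\begin{definition}[Stabilized forms]\label{def:forms}
For a linear map $R:\Vh\to\mathcal V_h^{r+1}$ let
\begin{equation}\label{eq:BR}
B^R(u,w)=B_h(Ru,Rw)+(DRu,w-Rw)-(u-Ru,DRw)+\tfrac\sigma h(u-\Pi Ru,w-\Pi Rw).
\end{equation}
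The \emph{patch stabilization} is
\[
B=\int_0^1B^{R_\theta}\,d\theta,\qquad(R_\theta w)|_E=\begin{cases}w|_E&\text{if }\theta<\capE,\\ \cP_Ew&\text{otherwise.}\end{cases}
\]
The \emph{enriched stabilization} is given by the same formula with $(R_\theta w)|_E=\cP_E^+w$ for all $E$ and $\theta$.
\end{definition}

\begin{remark}
The patch stabilization differs from $B_h$ only near $\cI$. For a single small cell it is a convex combination with weights $\capE$ and $1-\capE$, like \eqref{eq:pair}. The average over $\theta$ is what permits clusters of small cells, and it is a finite sum. On a face between cells with capacities $\mathfrak c_1\le\mathfrak c_2$ it produces three fluxes, with weights $\mathfrak c_1$, $\mathfrak c_2-\mathfrak c_1$ and $1-\mathfrak c_2$. No polynomial is mirrored, so curved walls and corners need no special treatment. Testing with $w=(1,0)$ shows that both new schemes conserve $\int_\Omega p_h$.
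\end{remark}

Inserting the definition of $B_h$ into \eqref{eq:BR} gives a second form, which we use for the estimates:
\begin{equation}\label{eq:BR2}
B^R(u,w)=-(u,DRw)+F(Ru,Rw)+(DRu,w-Rw)+\tfrac\sigma h(u-\Pi Ru,w-\Pi Rw).
\end{equation}

\section{Energy conservation and stability}\label{sec:stab}

\begin{proposition}[Energy preservation]\label{prop:energy}
For all three schemes $|w|_B^2:=B(w,w)\ge0$, and $B(w,w)=0$ if $\sigma=0$. For the patch and enriched schemes,
\begin{equation}\label{eq:diss}
|w|_B^2=\int_0^1\Bigl(s_h(R_\theta w,R_\theta w)+\tfrac\sigma h\|w-\Pi R_\theta w\|^2\Bigr)d\theta .
\end{equation}
For the pairwise scheme, $|w|_B^2$ is at least the sum of $s_\gamma(w,w)$ over the faces that belong to no small cell.
\end{proposition}
\begin{proof}
The second and third terms of \eqref{eq:BR} cancel for $u=w$, so \eqref{eq:diss} follows from Lemma~\ref{lem:base}. For the pairwise scheme, the part of $B(w,w)$ that does not contain $\sigma$ vanishes; this is \cite[Proposition~2]{BEMPR}. By \eqref{eq:pair} and (i), the rest consists of the terms $s_\gamma(w,w)$ with weight $1$ or $\capE$, and of the nonnegative last terms of $\eta_ET_E$.
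\end{proof}

For the pairwise scheme we need a local estimate. Let $\mathcal B_E$ be the disk of radius $3h$ about an interior point of the wall face of $E\in\cI$, and put $\|z\|_*=\|z_0\|_{L^\infty(E)}+\sum_j\|z_j\|_{L^\infty(\mathcal B_E)}$, summing over the neighbors of $E$.

\begin{lemma}\label{lem:pair}
Assume (i)--(iii). For $E\in\cI$ and $z,w\in\Vh$,
\[
\|z\|_*\le C\bigl(h_E^{-1}\|z\|_E+h^{-1}\|z\|_{\omega_E}\bigr),\qquad\capE|B_E(z,w)|+|T_E(z,w)|\le C\frac{h_E}h\|z\|_*\|w\|_{\omega_E}.
\]
\end{lemma}
\begin{proof}
We use the following form of the Remez inequality \cite{BG}. If $G$ is a subset of a disk $\mathcal B$ of radius $t$ and $|G|\ge\delta t^2$, then
\begin{equation}\label{eq:remez}
\|q\|_{L^\infty(\mathcal B)}+t\|\nabla q\|_{L^\infty(\mathcal B)}\le C(r,\delta)\,t^{-1}\|q\|_G\qquad(q\in P^r).
\end{equation}
It applies to $E$ with $t=h_E$ by (iii), and to the neighbors of $E$ with $t=3h$ by (i). This gives the first bound. The map $\mathfrak M$ is bounded in $L^\infty(\mathcal B_E)$, so mirrored polynomials obey the same bounds as those of the neighbors.

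We have $|E|\le h_E^2$ and $|\partial E|\le5h_E$. The isoperimetric inequality gives $\max_j|\gamma_j|\ge c|E|^{1/2}$, and hence $\capE\le Ch_E/h$. By \eqref{eq:remez}, $|B_E(z,w)|\le C\|z\|_*\|w\|_{\omega_E}$.

In $T_E$, the polynomials $z_0$ and $w_0$ are neither differentiated nor evaluated on a face. The term with $w_0$ is therefore at most $C|E|^{1/2}h^{-1}\|z\|_*\|w\|_E$. The other volume terms are at most $C|E|h^{-2}\|z\|_*\|w\|_{\omega_E}$. The face terms are at most $C|\partial E|h^{-1}\|z\|_*\|w\|_{\omega_E}$.
\end{proof}

\begin{proposition}[Operator norm]\label{prop:norm}
For all three schemes $\|L_h\|\le C_0(r+1)^2/h$. For the patch and enriched schemes, $C_0$ and $h_0$ depend only on $\Omega$ and $\lambda$, and in particular not on $r$.
\end{proposition}
\begin{proof}
In the patch scheme, $w|_E$ is retained on a set of $\theta$ of measure $\capE$, and $\capE\mu_E\le\lambda\Lambda_h$. In all other cases $R_\theta w$ is a patch extension on $E$, to which Lemma~\ref{lem:patch} and \eqref{eq:Pstab} apply. Hence, with $\omega=\omega_E^M$ and constants independent of $r$,
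\begin{equation}\label{eq:Rbounds}
\|R_\theta w\|_E\le2\|w\|_\omega,\qquad\int_0^1\|R_\theta w\|_{\partial E}^2\,d\theta\le C\Lambda_h\|w\|_\omega^2,\qquad\int_0^1\|DR_\theta w\|_E\,d\theta\le C\Lambda_h\|w\|_\omega .
\end{equation}
Insert these into \eqref{eq:BR2}, using \eqref{eq:face} and the Cauchy--Schwarz inequality in $\theta$ for the face term. The patches have bounded overlap, so $|B(u,w)|\le C\Lambda_h\|u\|\|w\|$.

In the pairwise scheme, each small cell contributes $\capE B_E+\eta_ET_E$. By Lemma~\ref{lem:pair} this is at most $Ch^{-1}\|u\|_{\omega_E}\|w\|_{\omega_E}$. All remaining terms involve only cells of area at least $\alpha h^2$, and are bounded by \eqref{eq:remez} and \eqref{eq:face}.
\end{proof}

\begin{remark}
The scaling $(r+1)^2/h$ cannot be improved by any method that agrees with $B_h$ away from the boundary. Take a pressure $u$ on one interior cube and a normal velocity $w$ on its neighbor, both extremal for the first inequality in \eqref{eq:1d} at the common face. Then $|B_h(u,w)|=\frac12\Lambda_h\|u\|\|w\|$.
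\end{remark}

An explicit Runge--Kutta method with stability polynomial $\sP$ gives $u_h^{n+1}=\sP(-\Delta tL_h)u_h^n$. It is called \emph{strongly stable} if there is $\lambda_\sP>0$ such that $\|\sP(-\Delta tL)\|\le1$ for every $L$ with $(Lw,w)\ge0$ for all $w$ and $\Delta t\|L\|\le\lambda_\sP$. This holds for SSPRK(3,3) with $\lambda_\sP=1$ \cite{Tadmor} and for SSPRK(10,4) with $\lambda_\sP=0.67$ \cite{RO}. It also holds whenever $\sP$ is the Taylor polynomial of $e^z$ of a degree congruent to $3$ modulo $4$ \cite{SS}.

\begin{theorem}\label{thm:stab}
Consider the patch or enriched scheme on any cut-cell mesh of $\Omega$, or the pairwise scheme under (i)--(iii). The solution of \eqref{eq:scheme} satisfies $\|u_h(t)\|\le\|u_h(0)\|$, with equality if $\sigma=0$. Every strongly stable Runge--Kutta method satisfies $\|u_h^{n+1}\|\le\|u_h^n\|$ provided that
\begin{equation}\label{eq:cfl}
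\Delta t\le\frac{\lambda_\sP}{C_0}\,\frac h{(r+1)^2}.
\end{equation}
\end{theorem}
\begin{proof}
We have $\frac12\frac d{dt}\|u_h\|^2=-|u_h|_B^2$. The claims follow from Propositions~\ref{prop:energy} and~\ref{prop:norm}.
\end{proof}

\section{Error estimates}\label{sec:error}

The width $\ell$ of the numerical boundary layer is defined by
\begin{equation}\label{eq:ell}
\ell=h^{1-1/(2k_*)},\qquad k_*=\begin{cases}2&\text{if $r=1$ and $\vartheta>0$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
Put $\varepsilon_h=0$ for the patch scheme. For the pairwise scheme put $\varepsilon_h=h^r|\Omega_\cI|^{1/2}$, which is at most $Ch^{r+1/2}$. We shall prove convergence at the rate
\begin{equation}\label{eq:eh}
e_h=\begin{cases}h^{r+1}&\text{for the enriched scheme},\\h^{r+1/2}\ell^{1/2}+\varepsilon_h&\text{for the other schemes with }\sigma=1,\\h^r&\text{for the other schemes with }\sigma=0.\end{cases}
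\end{equation}
Note that $h^{r+1/2}\ell^{1/2}$ equals $h^{r+3/4}$ if $k_*=1$, and $h^{15/8}$ if $k_*=2$.

We call a function $u$ \emph{admissible} if $\|u\|_{C^{r+2}(\mathbb R^d)}\le1$ and $v\cdot n=0$ on $\partial\Omega$. We call a cell \emph{deep} if its distance from $\partial\Omega$ exceeds $4\sqrt d\,h$. At most $Ch^{1-d}$ cells are not deep. Let $F^\circ$ be the sum of $F_\gamma$ over the faces of deep cells. The pairwise and patch stabilizations do not affect deep cells or their faces.

\subsection{Consistency}

\begin{proposition}\label{prop:cons}
Let $u$ be admissible and put $\mathcal E(w)=B(\Pi u,w)-(Du,w)$ for $w\in\Vh$. For the enriched scheme, $|\mathcal E(w)|\le Ch^{r+1}\|w\|$. For the other two schemes,
\[
|\mathcal E(w)-F^\circ(\Pi u-u,w)|\le\begin{cases}C\bigl(h^{r+1}|w|_B+\varepsilon_h\|w\|\bigr)&\text{if }\sigma=1,\\Ch^{r+1/2}\|w\|&\text{if }\sigma=0.\end{cases}
\]
\end{proposition}
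\begin{proof}
Write $U=\Pi u$. Lemma~\ref{lem:base} gives $(Du,w)=-(u,DRw)+F(u,Rw)+(Du,w-Rw)$. Subtract this from \eqref{eq:BR2}. Since $DRw\in\Vh$, the term $(U-u,DRw)$ vanishes, and
\begin{equation}\label{eq:res}
B^R(U,w)-(Du,w)=F(RU-u,Rw)+(D(RU-u),w-Rw)+\tfrac\sigma h(\Pi(u-RU),w-\Pi Rw).
\end{equation}

\emph{Enriched scheme.} Let $q$ be the Taylor polynomial of $u$ of degree $r+1$ at a point of $E$. Then $\cP_E^+U-q=\cP_E^+\Pi(u-q)$, which has norm at most $Ch^{r+2+d/2}$ on $\omega_E^M$. Lemma~\ref{lem:patch} gives
\[
\|RU-u\|_E+h^{1/2}\|RU-u\|_{\partial E}+h\|D(RU-u)\|_E\le Ch^{r+2+d/2}.
\]
Summing over the cells and using \eqref{eq:Rbounds} bounds \eqref{eq:res} by $Ch^{r+1}\|w\|$.

\emph{Patch scheme.} Now let $q$ have degree $r$, so that $\|U-q\|_{\omega_E}\le\|u-q\|_{\omega_E}\le Ch^{r+1+d/2}$. Lemma~\ref{lem:patch} and the bound $\capE\mu_E\le C/h$ give
\[
\capE\|U-u\|_{\partial E}^2+\|\cP_EU-u\|_{\partial E}^2+h\|D(\cP_EU-u)\|_E^2+h^{-1}\|\cP_EU-u\|_E^2\le Ch^{2r+1+d}.
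\]
The sum of these quantities over the cells that are not deep is at most $Ch^{2r+2}$. In \eqref{eq:res}, the faces of deep cells contribute $F^\circ(U-u,w)$. The last two terms are supported on the cells where $R_\theta U=\cP_EU$. Integrate over $\theta$ and apply the Cauchy--Schwarz inequality. For $\sigma=1$, the second bound in \eqref{eq:face} and \eqref{eq:diss} give $Ch^{r+1}|w|_B$. For $\sigma=0$, the first bound in \eqref{eq:face} and \eqref{eq:Rbounds} give $Ch^{r+1/2}\|w\|$.

\emph{Pairwise scheme.} Write $(Du,w)=B_h(u,w)$. On cells outside $\cI$ the volume terms vanish by orthogonality, and $|U-u|\le Ch^{r+1}$ by \eqref{eq:remez}. The faces that belong neither to a deep nor to a small cell have bounded total length, so they are estimated as above.

Let $E\in\cI$, and let $q\in P^r$ be the Taylor polynomial of $u$ at the center of $\mathcal B_E$. Since $v\cdot n$ vanishes on a segment through this point, $\mathfrak Mq=q$. In $T_E(q,w)$ the volume terms without $w_0$ cancel. By \eqref{eq:prop} and the divergence theorem,
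\[
T_E(q,w)=(Dq,w_0)_E-\sum_{\gamma_j\text{ internal}}\beta_j(q,w_j)=B_E(q,w).
\]
This is the polynomial case of the consistency result in \cite{BEGM26}. The second equality also holds with $u$ in place of $q$. The contribution of $E$ to $\mathcal E(w)$ is therefore
\[
\capE B_E(U-q,w)+\eta_ET_E(U-q,w)+(D(q-u),w_0)_E-\sum_{\gamma_j\text{ internal}}\beta_j(q-u,w_j).
\]
Lemma~\ref{lem:pair} gives $\|U-q\|_*\le Ch^{r+1}$. By the same lemma and \eqref{eq:remez}, each term is at most $Ch^rh_E\|w\|_{\omega_E}$. By (iii), the sum over $\cI$ is at most $C\varepsilon_h\|w\|$.
\end{proof}

\subsection{Periodic correctors}

For $\sigma=1$ the term $F^\circ(\Pi u-u,w)$ is of size $h^{r+1/2}|w|_B$. To do better we use the periodicity of the grid. In this subsection $\sigma=1$, and we work on the unit grid in $\mathbb R^d$ with base form $\widehat B$. Let $m_k$ be the cellwise constant function $\lfloor x_k\rfloor$. A cellwise continuous function $\zeta$ is called \emph{steady} if $\widehat B(\zeta,w)=0$ for every compactly supported, cellwise $P^r$ function $w$. Smooth solutions of $D\zeta=0$ are steady.

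We identify a function $\rho$ on $Q=(0,1)^d$ with its periodic extension. Write $\rho|_0$ and $\rho|_1$ for its traces at $x_k=0$ and $x_k=1$, and put $S_k=S_{e_k}$,
\[
[\rho]_k=\rho|_1-\rho|_0,\qquad\cH_k(\rho)=\tfrac12A_k(\rho|_1+\rho|_0)+S_k[\rho]_k .
\]
Then $\rho$ is steady if and only if the form
\[
B_\#(\rho,w)=-(\rho,Dw)_Q+\sum_k\int\langle\cH_k(\rho),[w]_k\rangle
\]
vanishes for all $w\in P^r$. Here the integrals are over the unit face. As in Lemma~\ref{lem:base}, $B_\#(\rho,\rho)=s_\#(\rho,\rho)$, where $s_\#(\rho,w)=\sum_k\int\langle S_k[\rho]_k,[w]_k\rangle$. Define
\[
\mathcal K=\{z\in P^r:\ Dz=0\text{ and }S_k[z]_k=0\text{ for all }k\}.
\]

\begin{lemma}\label{lem:cell}
\begin{enumerate}[(a)]
\item For each polynomial $g$ there is a steady periodic function $\rho[g]\in-g+P^r$ with mean zero. It can be chosen linear in $g$.
\item If $r\ge1$, then $\int\cH_k(\rho[g])=0$ for all $k$.
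\item Let $\rho$ be periodic and steady, and suppose that $\int\langle\cH_k(\rho),z|_0\rangle=0$ for all $z\in\mathcal K$. Then there is a periodic $\rho_k\in P^r$, depending linearly on $\rho$, such that $m_k\rho+\rho_k$ is steady.
\item If $k_*=2$, then (c) applies to every $\rho[g]$. We denote the result by $\rho_k[g]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $z\in P^r$ and $B_\#(w,z)=0$ for all $w\in P^r$. Taking $w=z$ gives $S_k[z]_k=0$, and hence $A_k[z]_k=0$. Then $B_\#(w,z)=-(w,Dz)_Q$, so $z\in\mathcal K$. Consequently, every functional on $P^r$ that vanishes on $\mathcal K$ has the form $B_\#(\psi,\cdot)$ with $\psi\in P^r$. We fix a linear choice of $\psi$.

(a) The functional $B_\#(g,\cdot)$ vanishes on $\mathcal K$. Take $\psi-g$ and subtract its mean, which is allowed because constants are steady.

(b) Testing with $x_k$ times a constant vector gives $\int\cH_k(\rho)=A_k\int_Q\rho$ for every steady periodic $\rho$.

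(c) Since $\rho$ is steady, $\widehat B(m_k\rho,\cdot)$ induces the same functional on every cell. On $Q$ it is
\[
w\mapsto\int\langle(\tfrac12A_k-S_k)\rho|_0,\,w|_1\rangle+\int\langle(\tfrac12A_k+S_k)\rho|_1,\,w|_0\rangle .
\]
For $w=z\in\mathcal K$ this equals $\int\langle\cH_k(\rho),z|_0\rangle=0$. So it can be cancelled by $B_\#(\rho_k,\cdot)$.

(d) For $\vartheta>0$ the matrices $S_k$ are invertible. With $r=1$, the elements of $\mathcal K$ are thus affine and periodic, hence constant. Now use (b).
\end{proof}

\subsection{Convergence}

Define the stationary projection $\Pi^*u\in\Vh$ by $(I+L_h)\Pi^*u=\Pi(u+Du)$. By Proposition~\ref{prop:energy} it exists and satisfies $\|\Pi^*u\|\le\|u+Du\|$.

\begin{proposition}\label{prop:stat}
For admissible $u$ we have $\|u-\Pi^*u\|\le Ce_h$.
\end{proposition}
\begin{proof}
It suffices to find $\psi\in\Vh$ with $\|\psi\|\le Ch^{r+1}$ and
\begin{equation}\label{eq:goal}
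|\mathcal E(w)+B(\psi,w)|\le Ce_h(\|w\|+|w|_B)\qquad(w\in\Vh).
\end{equation}
Indeed, $w=\Pi u+\psi-\Pi^*u$ satisfies $\|w\|^2+|w|_B^2=(\psi,w)+\mathcal E(w)+B(\psi,w)$, and $\|u-\Pi u\|\le Ch^{r+1}$.

For the enriched scheme, \eqref{eq:goal} holds with $\psi=0$ by Proposition~\ref{prop:cons}. The same is true for $\sigma=0$, because $|F^\circ(\Pi u-u,w)|\le Ch^r\|w\|$. It remains to treat the other two schemes with $\sigma=1$.

Choose a smooth $X:\mathbb R^d\to[0,1]$ with $|\nabla^iX|\le C\ell^{-i}$ for $i=1,2$. Let it vanish outside $\Omega$ and within distance $\ell$ of $\partial\Omega$, and equal one at points of $\Omega$ at distance at least $3\ell$. Let $x_E$ be the lower corner of $\widehat E$ and let $X_h|_E=X(x_E)$. Since $\ell/h\to\infty$, the cells where $X(x_E)$ or $\nabla X(x_E)$ is nonzero are deep, and so are their neighbors.

On a deep cell use the coordinate $\xi=(x-x_E)/h\in Q$, and put $g_E(\xi)=\sum_{|\beta|=r+1}\partial^\beta u(x_E)\xi^\beta/\beta!$. With $\Pi_Q$ the projection onto $P^r$ in $L^2(Q)$, we have the pointwise expansion
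\[
\Pi u-u=h^{r+1}(\Pi_Qg_E-g_E)+O(h^{r+2}).
\]
Define $\psi\in\Vh$ by
\[
\psi|_E=h^{r+1}\Bigl(X(x_E)\bigl(\rho[g_E]+g_E-\Pi_Qg_E\bigr)+h\sum_k\partial_kX(x_E)\,\rho_k[g_E]\Bigr).
\]
Here and below, the sum over $k$ is present only if $k_*=2$. Then $|\psi|\le Ch^{r+1}$. Put $\zeta=X_h(\Pi u-u)+\psi$. Since $X_h(\Pi u-u)$ is orthogonal to $\Vh$, and since it and $\psi$ are supported on deep cells,
\begin{equation}\label{eq:split}
F^\circ(\Pi u-u,w)+B(\psi,w)=F^\circ\bigl((1-X_h)(\Pi u-u),w\bigr)+B_h(\zeta,w).
\end{equation}
The first term on the right involves faces of total measure at most $C\ell/h$. By \eqref{eq:face} and Proposition~\ref{prop:energy} it is at most $Ch^{r+1}(\ell/h)^{1/2}|w|_B$.

For the second term fix a deep cell $E$. In the coordinate $\xi$, the function
\[
\zeta^E=h^{r+1}\Bigl(X(x_E)\rho[g_E]+h\sum_k\partial_kX(x_E)\bigl(m_k\rho[g_E]+\rho_k[g_E]\bigr)\Bigr)
\]
is steady by Lemma~\ref{lem:cell}. For a neighbor $E'$ we have $g_{E'}=g_E+O(h)$. Taylor expansion of $X$ therefore gives, on $E$ and its neighbors,
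\[
|\zeta-\zeta^E|\le Ch^{r+1}\bigl(h+\iota_E(h/\ell)^{k_*}\bigr)=Ch^{r+1}\bigl(h+\iota_Eh^{1/2}\bigr),
\]
where $\iota_E=1$ if $E$ is within distance $4\ell$ of $\partial\Omega$, and $\iota_E=0$ otherwise. By Lemma~\ref{lem:patch},
\[
|B_h(\zeta,w1_E)|=|B_h(\zeta-\zeta^E,w1_E)|\le Ch^{r+d/2}\bigl(h+\iota_Eh^{1/2}\bigr)\|w\|_E .
\]
At most $C\ell h^{-d}$ cells have $\iota_E=1$. Summation gives $|B_h(\zeta,w)|\le C(h^{r+1}+h^{r+1/2}\ell^{1/2})\|w\|$. Together with \eqref{eq:split} and Proposition~\ref{prop:cons}, this proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:error}
In the setting of Theorem~\ref{thm:stab}, take a strongly stable Runge--Kutta method of order $\nu$ whose stability polynomial has degree $\bar\nu$, and assume \eqref{eq:cfl}. Let the solution $u$ of \eqref{eq:pde} be the restriction of a function in $C^{r+\bar\nu+2}(\mathbb R^d\times\mathbb R)$, and let $u_h^0=\Pi u(0)$. Then, with $t_n=n\Delta t$ and $e_h$ from \eqref{eq:eh},
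\[
\|u_h^n-u(t_n)\|\le C(1+t_n)\bigl(e_h+\Delta t^\nu\bigr)\|u\|_{C^{r+\bar\nu+2}} .
\]
\end{theorem}
\begin{proof}
Normalize the norm of $u$ to one. For $i\le\bar\nu$, the function $(-D)^iu(t)=\partial_t^iu(t)$ is admissible. The definition of $\Pi^*$ gives
\[
(L_h\Pi^*-\Pi^*D)z=(\Pi-\Pi^*)(z+Dz).
\]
By Proposition~\ref{prop:stat}, this has norm at most $Ce_h$ for $z=D^iu(t)$ with $i<\bar\nu$. We use
\[
L_h^k\Pi^*-\Pi^*D^k=\sum_{i=0}^{k-1}L_h^{k-1-i}(L_h\Pi^*-\Pi^*D)D^i
\]
and $\Delta t\|L_h\|\le\lambda_\sP$ to obtain
\[
\|\sP(-\Delta tL_h)\Pi^*u(t)-\Pi^*\sP(-\Delta tD)u(t)\|\le C\Delta t\,e_h .
\]
By Taylor's theorem, $\sP(-\Delta tD)u(t)-u(t+\Delta t)$ is $O(\Delta t^{\nu+1})$ in $C^1(\overline\Omega)$. Its image under $\Pi^*$ is thus $O(\Delta t^{\nu+1})$ in $L^2$. Since $\|\sP(-\Delta tL_h)\|\le1$, the norm of $u_h^n-\Pi^*u(t_n)$ grows by at most $C\Delta t(e_h+\Delta t^\nu)$ per step. Proposition~\ref{prop:stat} bounds its initial value and $\|\Pi^*u(t_n)-u(t_n)\|$.
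\end{proof}

\section{Sharpness of the convergence orders}\label{sec:lower}

In this section $d=2$, $\sigma=1$ and $r\ge1$. We consider the rotated square
\begin{equation}\label{eq:square}
\Omega=\{x:\ 0<x_1-x_2<4,\ |x_1+x_2|<2\}
\end{equation}
and the grid with nodes $h\mathbb Z^2$, where $1/h\in\mathbb N$. Every cut cell is half a square. Hence $\cI=\emptyset$ for the pairwise scheme if $\alpha\le\frac12$, and for the patch scheme if $\lambda$ is large enough. Both then coincide with the base scheme, and $L_h$ now denotes the operator of $B_h$.

We shall test the scheme with a slowly evolving discrete function that lives in a layer of width $\ell$ along the wall $x_1=x_2$. Its building blocks are defined on the unit grid. Put
\[
y=x_1-x_2,\qquad m=m_1-m_2,\qquad\curl\phi=(0,\partial_2\phi,-\partial_1\phi).
\]

\begin{lemma}\label{lem:profile}
There are a homogeneous polynomial $\phi$ of degree $r+2$ that vanishes on $\{y=0\}$, and cellwise $P^r$ functions $Z$ and $W$ that are invariant under translation by $(1,1)$, with the following properties.
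\begin{enumerate}[(a)]
\item $Z$ has zero pressure, $DZ=0$, and $S_n\jump Z=0$ on all faces. On $\{y=0\}$ its velocity is tangential.
\item $W$ is steady and $|W|\le C(1+|m|)^{2k_*-1}$. The translate $W(\cdot-ie_1)$ is a polynomial of degree $2k_*-1$ in $i\in\mathbb Z$, and its coefficient of $i^{k_*}$ is a nonzero multiple of $Z$.
\item With $\rho=\rho[\curl\phi]$ and traces of $Z$ taken from $Q$,
\[
\kappa:=\int_0^1\langle\cH_1(\rho),Z(1,t)\rangle\,dt-\int_0^1\langle\cH_2(\rho),Z(t,0)\rangle\,dt\ne0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We start with an identity. Let $\tilde g\in\curl\phi+P^r$ satisfy $D\tilde g=0$. Then $\rho+\tilde g\in P^r$, and $\rho$ is steady, so
\begin{equation}\label{eq:kappa}
s_\#(\rho,\rho)=B_\#(\rho,\rho)=-B_\#(\rho,\tilde g)=-\sum_{k=1}^2\int_0^1\langle\cH_k(\rho),[\tilde g]_k\rangle\,dt .
\end{equation}
The jump $[\rho+\tilde g]_1$ has degree at most $r-1$. Hence $s_\#(\rho,\rho)>0$ whenever the first velocity component of $[\tilde g]_1$ has exact degree $r$. This will hold in both cases below.

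\emph{The case $k_*=1$.} Here $r\ge2$ or $\vartheta=0$. Let $b$ be the monic Bernoulli polynomial of degree $r+1$. Then $b(1)=b(0)$, and $\delta=b'(1)-b'(0)$ vanishes for $r\ge2$. Put
\[
\phi=(x_1-x_2)(x_1^{r+1}-x_2^{r+1}),\qquad Z=(0,b'(x_2),b'(x_1))\ \text{ on }Q,
\]
and extend $Z$ periodically. Only the tangential velocity of $Z$ can jump, and it does so only if $r=1$, when $\vartheta=0$. This proves (a). In particular $Z\in\mathcal K$, so $B_\#(Z,w)=2s_\#(Z,w)-B_\#(w,Z)=0$ and $Z$ is steady.

We have $\cH_k(Z)=(b'(t),0,0)$. Every $z\in\mathcal K$ has constant pressure, and $\int_0^1b'=0$. Thus Lemma~\ref{lem:cell}(c) applies to $Z$ and provides $Z_1$ and $Z_2$ such that $W=mZ+Z_1-Z_2$ is steady. Since $W(\cdot-ie_1)=W-iZ$, (b) follows.

For (c) let $\tilde b$ be an antiderivative of $(r+2)b$, and take
\[
\tilde g=\curl\bigl(\tilde b(x_1)+\tilde b(x_2)-b(x_1)x_2-x_1b(x_2)\bigr).
\]
Then $[\tilde g]_1=(0,-b'(t),\delta t)$ and $[\tilde g]_2=(0,-\delta t,b'(t))$. The entries containing $\delta$ do not contribute to \eqref{eq:kappa}, because either $\delta=0$ or the fluxes have no tangential component. The constant entries of $Z(1,t)=(0,b'(t),b'(1))$ and $Z(t,0)=(0,b'(0),b'(t))$ do not contribute to $\kappa$, by Lemma~\ref{lem:cell}(b). Therefore $\kappa=s_\#(\rho,\rho)>0$.

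\emph{The case $k_*=2$.} Here $r=1$. Put $\bt=(0,1,1)$, $\phi=-y^3/3$ and $Z=y\bt$. Then (a) is clear, and $\curl\phi=y^2\bt$. Define
\[
W=y^3\bt+3\bigl(m\rho+\rho_1[y^2\bt]-\rho_2[y^2\bt]\bigr)+\rho[y^3\bt].
\]
Each of the three summands is steady. On a cell write $y=m+\hat y$, where $\hat y$ is the periodic extension of $y|_Q$. The nonlinear terms $3m\hat y^2\bt$ and $\hat y^3\bt$ in $y^3\bt$ are cancelled by $3m\rho$ and $\rho[y^3\bt]$, so $W$ is cellwise affine. Now (b) follows from
\[
W(\cdot-ie_1)=W-3i(y^2\bt+\rho)+3i^2Z-i^3\bt .
\]
For (c) take $\tilde g=y^2\bt$, for which $[\tilde g]_1=[\tilde g]_2=(1-2t)\bt$. We have $Z(1,t)=(1-t)\bt$ and $Z(t,0)=t\bt$. Lemma~\ref{lem:cell}(b) and \eqref{eq:kappa} give
\[
\kappa=-\int_0^1t\,\langle\cH_1(\rho)+\cH_2(\rho),\bt\rangle\,dt=-\tfrac12s_\#(\rho,\rho)<0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $r\ge1$, $\sigma=1$, $\vartheta\in[0,1]$ and $T>0$. There is a smooth stationary solution $u$ of \eqref{eq:pde} on \eqref{eq:square} with the following property. Integrate the base scheme with any consistent explicit Runge--Kutta method, with $\Delta t\le Ch$ and arbitrary initial data. Then there is $c>0$ such that for all small $h$ with $1/h\in\mathbb N$,
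\[
\max_{t_n\le T}\|u_h^n-u\|_{L^a(\Omega)}\ge c\,h^{r+1/2}\ell^{1/a}\qquad(1\le a\le\infty).
\]
In particular, the $L^2$ orders $r+3/4$ and $15/8$ of Theorem~\ref{thm:error} are sharp, and the order in $L^\infty$ is at most $r+1/2$.
\end{theorem}
\begin{proof}
\emph{Step 1: the solution.} Let $\chi_0$ be smooth, supported in $\{|x|<\sqrt2\}$ and equal to one on the unit disk. Then $\chi_0\phi$ vanishes on $\partial\Omega$, so $u=\curl(\chi_0\phi)$ is a stationary solution. Since $\curl\phi$ is homogeneous of degree $r+1$, the function
\[
U=\curl\phi+h^{r+1}\rho(\cdot/h)
\]
belongs to $\Vh$. In the unit disk we have $|U-u|\le Ch^{r+1}$. There $L_hU=0$ on the uncut cells because $\rho$ is steady, and $|L_hU|\le Ch^r$ on the half cells by Lemma~\ref{lem:base}.

\emph{Step 2: a layer profile on the unit grid.} Let $N=\lceil\ell/h\rceil$, so that $N^{2k_*}$ is comparable to $1/h$. By Lemma~\ref{lem:profile}(b) there are numbers $c_N,\dots,c_{2N}$ with
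\[
\sum_ic_iW(\cdot-ie_1)=Z,\qquad|c_i|\le CN^{-k_*-1}.
\]
Indeed, we need the moments $\sum_ic_ii^k$, $0\le k<2k_*$, to vanish except for a fixed value at $k=k_*$. Take $c_i=N^{-k_*-1}f_N(i/N)$ with a polynomial $f_N$ of degree below $2k_*$. The matrix of the resulting linear system converges to the Gram matrix of the monomials on $[1,2]$, so the $f_N$ exist and are bounded for large $N$. Define
\[
Y=\sum_ic_i\,(1_{\{m\le0\}}W)(\cdot-ie_1).
\]
Then $Y=Z$ for $m\le N$, $Y=0$ for $m>2N$, and $|Y|\le CN^{k_*-1}$ for $m\ge0$. Let $\widehat L$ be the operator of $\widehat B$. Since $W$ is steady, $\widehat L(1_{\{m\le0\}}W)$ is bounded and supported on the cells with $m\in\{0,1\}$. On each cell at most two indices $i$ contribute to $\widehat LY$, so $|\widehat LY|\le CN^{-k_*-1}$.

\emph{Step 3: the test function.} Take $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi\not\equiv0$. Put $\chi_E=\chi(x_E\cdot(1,1))$, and define $w\in\Vh$ by $w|_E=\chi_EY(\cdot/h)$. For small $h$, both $w$ and $L_hw$ are supported in a union $\Sigma$ of cells that lies in $\{|x|<0.9\}$ and has area at most $C\ell$.

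On the half cells in $\Sigma$, $L_h$ annihilates $Y(\cdot/h)$ by Lemma~\ref{lem:profile}(a). On the other cells in $\Sigma$ it acts as $h^{-1}\widehat L$. The values $\chi_E$ on neighboring cells differ by $O(h)$. Hence
\begin{equation}\label{eq:quasi}
|w|+|L_hw|\le C\bigl(N^{k_*-1}+h^{-1}N^{-k_*-1}\bigr)\le CN^{k_*-1}\le Ch^{1/2}\ell^{-1}.
\end{equation}

Let $\sJ(p,v)=(-p,v)$. The form $B_h-s_h$ is skew and couples pressure only with velocity, while $s_h$ is symmetric and does not couple them. Therefore $L_h^*\sJ=\sJ L_h$.

By Step 1, only half cells contribute to $(L_hU,\sJ w)$, and on these $\sJ w=\chi_EZ(\cdot/h)$. Each is a scaled copy of $\{0<x_2<x_1<1\}$, whose internal faces are the right and bottom sides of $Q$. The volume and wall terms vanish by Lemma~\ref{lem:profile}(a). Thus
\begin{equation}\label{eq:drive}
|(L_hU,\sJ w)|=h^{r+2}|\kappa|\sum_{\text{half cells}}\chi_E\ge c\,h^{r+1}.
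\end{equation}

\emph{Step 4: the error.} Write $\sP(z)=1+z\sQ(z)$, where $\sQ(0)=1$, and abbreviate $\sQ(-\Delta tL_h)$ by $\sQ$. Then
\begin{equation}\label{eq:step}
(u_h^n-u_h^{n+1},\sJ w)=\Delta t\,(L_hU,\sJ w)+\Delta t\,(\sQ u_h^n-U,\sJ L_hw).
\end{equation}
Let $\mathcal D=\max_{t_n\le T}\|u_h^n-u\|_{L^a(\Omega)}$. The operator $\sQ$ has a stencil of bounded width and is bounded in $L^a$. By Step 1, $|(\sQ-I)U|\le Ch^{r+1}$ on $\Sigma$. Consequently
\[
\|\sQ u_h^n-U\|_{L^a(\Sigma)}\le C\bigl(\mathcal D+h^{r+1}\ell^{1/a}\bigr).
\]
Sum \eqref{eq:step} over the steps up to time $T$. The left side telescopes to the product of $\sJ w$ with a function of $L^a$ norm at most $2\mathcal D$. H\"older's inequality, \eqref{eq:quasi} and \eqref{eq:drive} now give
\[
c\,h^{r+1}\le C\bigl(\mathcal D+h^{r+1}\ell^{1/a}\bigr)\,h^{1/2}\ell^{-1/a}.
\]
For small $h$ the second summand is absorbed by the left side, which proves the claim.
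\end{proof}

\begin{remark}
For $r=1$, the experiments in \cite{BEMPR} show a pointwise velocity rate of about $1.6$, and its authors ask whether this reflects a general difficulty with linear polynomials on cut cells. Theorem~\ref{thm:lower} concerns a different angle and solution, but it proves that such a loss occurs, in exact arithmetic and for every $r\ge1$. No stabilization that acts only on small cells can remove it. The $L^2$ order $15/8$ is hard to distinguish from $2$ in computations.
\end{remark}

\section{Conclusions}

The patch stabilization preserves the energy on arbitrary cut-cell meshes of Lipschitz domains, with a time step that scales like that of uncut DG in both $h$ and $r$. For upwind and Lax--Friedrichs fluxes we have determined its worst-case order of convergence for every $r\ge1$, and this order is below $r+1$. The enriched stabilization combines exact semi-discrete energy conservation with the optimal order $r+1$, at the price of a wider stencil on all cells.

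Some questions remain. For the dissipative pairwise scheme, our upper bound matches Theorem~\ref{thm:lower} when $|\Omega_\cI|\le Ch\ell$, and otherwise guarantees only the order $r+1/2$. We do not claim that the order $r$ of the conservative pairwise and patch schemes is sharp. Finally, we have not optimized the constant $C_0$ or tested the new schemes numerically.

\end{document}
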